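\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\Set\{\}
\DeclarePairedDelimiterX\innerp[2]{\langle}{\rangle}{#1,#2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}

\title[Short proofs for bi-Lipschitz maps and directional operators]{Short proofs of square function estimates for bi-Lipschitz maps and directional operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
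\subjclass[2010]{42B25}

\begin{document}

\begin{abstract}
We give a short proof of the Littlewood--Paley diagonalization theorem of Di Plinio, Guo, Thiele, and Zorin-Kranich for all $1<p<\infty$.
It rests on the almost orthogonality of step functions with three jumps.
We then deduce their square function bound for single scale directional averages from a weighted $L^2$ inequality and a Vitali covering argument.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the two main results of Di Plinio, Guo, Thiele, and Zorin-Kranich \cite{DGTZ} on variable directional operators in the plane.
We give a short proof of each.

The first result says that a change of variable close to the identity moves frequencies out of their Littlewood--Paley band only by an absolutely summable error.
In \cite{DGTZ} it reduces the $L^2$ boundedness of the Hilbert transform along a Lipschitz direction field, a problem of Stein discussed at length in \cite{LL}, to an estimate on one band.
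We write $\psi_t(x)=t^{-1}\psi(x/t)$ for the dilates of a kernel.

\begin{theorem}[\cite{DGTZ}]
\label{thm:diag}
Let $\psi,\Psi$ be Schwartz functions on $\R$ with
\begin{gather*}
\supp\widehat\Psi\subset\pm[1,101/100],\qquad
\supp\widehat\psi\subset\pm[98/100,104/100],\\
\widehat\psi=1\quad\text{on }\pm[99/100,103/100].
\end{gather*}
Suppose that $A:\R\to\R$ satisfies $\norm{A}_{\Lip}\le 1/100$, and put $P_tf:=\psi_t*f$ and $T_Af(x):=f(x+A(x))$.
Then
\begin{equation}
\label{eq:diag}
\norm[\Big]{\sum_{t\in2^{\Z}}\abs{(1-P_t)T_A(\Psi_t*f)}}_p
\lesssim_{p,\psi,\Psi}\norm{A}_{\Lip}\norm{f}_p,
\quad 1<p<\infty.
\end{equation}
\end{theorem}

We keep the guiding idea of \cite{DGTZ}, which appears in a related setting in the work of Guo \cite{Guo}: an affine change of variable produces no error, and the deviation of $A$ from affine functions obeys a Carleson condition of the kind found by Dorronsoro \cite{Dor} and Jones \cite{Jones}.
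In \cite[Sections 2.1--2.4]{DGTZ} this idea is carried out in the outer measure spaces of Do and Thiele \cite{DT}.
That proof first establishes an embedding theorem with a supremum over test functions, using Whitney and Calder\'on--Zygmund decompositions.
It then derives, through Calder\'on's reproducing formula, a bound for beta numbers with a supremum over four parameters.

Here we linearize at the point where the operator is evaluated, using the slope of a chord.
The error then involves the values of $A$ at just three points, so it is the integral of $A'$ against a step function with mean zero and three jumps.
Two such functions are orthogonal unless the shorter one straddles a jump of the longer one, and the Carleson condition follows by counting.
A classical stopping time argument of a few lines completes the proof.
Outer measures, the embedding theorem just mentioned, and the reproducing formula are not needed, and no estimate for beta numbers is quoted.

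The original proof is the only other proof of Theorem~\ref{thm:diag} that we know.
Solutions of Stein's problem are presented in the recent preprints \cite{OAI,Long}.
The first of these replaces Theorem~\ref{thm:diag} by an $L^2$ bound for the commutator of $T_A$ with a Mikhlin multiplier, obtained from a commutator estimate of Calder\'on type.
That gives a bound in $L^2(\ell^2)$, whereas \eqref{eq:diag} is a bound in $L^p(\ell^1)$.

The second result is about the averages
\[
A_{u,\phi}f(x,y):=\int_{\R}\phi(r)f(x+r,y+u(x,y)r)\dif r.
\]
On the plane, $P_t$ and the convolution $*_2$ act in the second variable.

\begin{theorem}[cf.\ \cite{DGTZ}]
\label{thm:single}
For every Schwartz function $\phi$ and every measurable $u:\R^2\to\R$,
\[
\norm[\Big]{\Big(\sum_{t\in2^{\Z}}\abs{A_{u,\phi}P_tf}^2\Big)^{1/2}}_p
\lesssim_{p,\phi,\psi}\norm{f}_p,
\quad 2\le p<\infty.
\]
\end{theorem}

In \cite[Section 3]{DGTZ} this is shown for $p>2$ and $\abs{u}\le1$ by means of an outer measure on tiles and a covering lemma of C\'ordoba--Fefferman type from \cite{BT}.
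We prove instead a weighted $L^2$ inequality for each $t$ separately.
The maximal operator that acts on the weight has weak type $(1,1)$ by Vitali's argument.
The case $p=2$ requires no extra work.

Apart from Marcinkiewicz interpolation in Section~\ref{sec:single}, we quote only the Littlewood--Paley and Fefferman--Stein inequalities on the line \cite[Theorems 6.1.2 and 5.6.6]{Gra}.
Let $M$ be the uncentered Hardy--Littlewood maximal operator.
For $1<p<\infty$ and $\widehat\rho\in C_c^\infty(\R\setminus\Set{0})$ they state that
\begin{align}
\label{eq:LP}
\norm[\Big]{\Big(\sum_{t\in2^{\Z}}\abs{\rho_t*f}^2\Big)^{1/2}}_p
&\lesssim_{p,\rho}\norm{f}_p,\\
\label{eq:FS}
\norm[\Big]{\Big(\sum_{t\in2^{\Z}}(Mf_t)^2\Big)^{1/2}}_p
&\lesssim_p\norm[\Big]{\Big(\sum_{t\in2^{\Z}}\abs{f_t}^2\Big)^{1/2}}_p,
\end{align}
where $(f_t)$ is any sequence of measurable functions.

\section{Bi-Lipschitz changes of variable}

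Throughout this section $I,I',J$ denote half-open dyadic intervals.

\subsection{Bessel inequality and Carleson embedding}
Both lemmas of this subsection are classical.
The first is Schur's test.

\begin{lemma}
\label{lem:bessel}
Let $\mu$ be a finite measure on a set $Z$ and $(e_z)_{z\in Z}$ a bounded measurable family in $L^2(\R^d)$.
If $\int\abs{\innerp{e_z}{e_{z'}}}\dif\mu(z')\le B$ for all $z\in Z$, then
\[
\int\abs{\innerp{f}{e_z}}^2\dif\mu(z)\le B\norm{f}_2^2.
\]
\end{lemma}
\begin{proof}
Put $c(z)=\innerp{f}{e_z}$.
The left-hand side is $S=\innerp{f}{\int c(z)e_z\dif\mu(z)}$.
By Cauchy--Schwarz and $2\abs{c(z)c(z')}\le\abs{c(z)}^2+\abs{c(z')}^2$,
\[
S^2\le\norm{f}_2^2\iint\abs{c(z)c(z')\innerp{e_z}{e_{z'}}}\dif\mu(z)\dif\mu(z')
\le\norm{f}_2^2BS.
\qedhere
\]
\end{proof}

The second is the stopping time argument behind $H^1$--$\mathrm{BMO}$ duality, see \cite{FS}, \cite{CMS}, and, for the dyadic form, \cite[Section 5]{FJ}.

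\begin{lemma}
\label{lem:carleson}
Let $b_I,c_I\ge0$, and suppose that $\sum_{I\subseteq J}b_I^2\abs{I}\le B^2\abs{J}$ for all $J$.
Then
\[
\norm[\Big]{\sum_Ib_Ic_I\one_I}_p
\lesssim_pB\,\norm[\Big]{\Big(\sum_Ic_I^2\one_I\Big)^{1/2}}_p,
\quad1<p<\infty.
\]
\end{lemma}
\begin{proof}
We may assume that only finitely many $b_I$ are nonzero.
Let
\[
E_J:=\Set[\Big]{x\in J:\sum_{I\subseteq J}b_I^2\one_I(x)\le2B^2}.
\]
Chebyshev's inequality gives $\abs{E_J}\ge\abs{J}/2$, so $\int_Jg\le2\int_{E_J}Mg$ for $g\ge0$.
Also $\sum_Ib_I^2\one_{E_I}(x)\le2B^2$ for every $x$, as one sees by considering the largest interval that contributes to this sum.
By Cauchy--Schwarz in $I$,
\[
\int g\sum_Ib_Ic_I\one_I
\le2\int Mg\sum_Ib_Ic_I\one_{E_I}
\le2\sqrt2B\int Mg\,\Big(\sum_Ic_I^2\one_I\Big)^{1/2}.
\]
The claim follows by duality, since $M$ is bounded on $L^{p'}$.
\end{proof}

\subsection{Three-point beta numbers}
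For $y\in\R$ define
\begin{align*}
D_y(x,t)&:=A(x)-A(x-ty)-y\big(A(x)-A(x-t)\big),\\
\beta_y(I)&:=\abs{I}^{-1}\sup_{x\in I}\abs{D_y(x,\abs{I})}.
\end{align*}
The next lemma is the version of Jones's estimate that we need.
Its proof uses a simple instance of the almost orthogonality of mean zero functions of bounded variation, a principle studied by Wilson \cite{Wil}.

\begin{lemma}[cf.\ \cite{Jones}]
\label{lem:beta}
For all $y\in\R$ and all $J$,
\[
\sum_{I\subseteq J}\beta_y(I)^2\abs{I}\lesssim(1+\abs{y})^4\norm{A}_{\Lip}^2\abs{J}.
\]
\end{lemma}
\begin{proof}
Let $N=1+\abs{y}$ and $\chi_{a,b}=\one_{(a,\infty)}-\one_{(b,\infty)}$, so that $\int A'\chi_{a,b}=A(b)-A(a)$.
Take finitely many intervals $I\subseteq J$ and arbitrary points $x_I\in I$.
With $t=\abs{I}$ put
\[
e_I:=t^{-1/2}\big(\chi_{x_I-ty,\,x_I}-y\chi_{x_I-t,\,x_I}\big).
\]
Then $\innerp{A'}{e_I}=t^{-1/2}D_y(x_I,t)$, so it suffices to bound $\sum_I\abs{\innerp{A'}{e_I}}^2$ uniformly in these choices.
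The step function $e_I$ has integral zero and at most three jumps, and it vanishes outside $I^*:=[x_I-Nt,x_I+Nt]$.

If $\abs{I'}\le\abs{I}$, then
\[
\abs{\innerp{e_I}{e_{I'}}}\le\norm{e_I}_\infty\norm{e_{I'}}_1\le2N^2(\abs{I'}/\abs{I})^{1/2}.
\]
Since $\int e_{I'}=0$, this inner product vanishes unless $(I')^*$ contains a jump of $e_I$.
Given $I$ and the length of $I'$, this leaves $O(N)$ choices of $I'$, because $x_{I'}$ must be within $N\abs{I'}$ of one of three points.
Given $I'$ and the length of $I$, it leaves $O(N)$ choices of $I$, because $\abs{x_I-x_{I'}}\le2N\abs{I}$.
Hence, summing over intervals of all lengths,
\[
\sup_I\sum_{I'}\abs{\innerp{e_I}{e_{I'}}}\lesssim N^3\sum_{k\in\Z}2^{-\abs{k}/2}\lesssim N^3.
\]
Every $e_I$ vanishes outside the concentric dilate $(2N+1)J$.
To conclude, apply Lemma~\ref{lem:bessel} with counting measure to the function $A'\one_{(2N+1)J}$.
\end{proof}

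\subsection{Littlewood--Paley diagonalization}
\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Write $h(x)=x+A(x)$ and $f_t=\Psi_t*f$.
If $\abs{\lambda-1}\le1/100$, then $\widehat\psi(\lambda\,\cdot)=1$ on the support of $\widehat\Psi$, and therefore
\begin{equation}
\label{eq:reproduce}
f_t(w)=\psi_{\lambda t}*f_t(w)=\int\psi(y)f_t(w-\lambda ty)\dif y.
\end{equation}
The case $\lambda=1$ gives $tf_t'=(\psi')_t*f_t$.
It follows that for $N\ge1$
\begin{equation}
\label{eq:derivative}
t\abs{f_t'(w)}\lesssim N\,Mf_t(w_0)\quad\text{whenever }\abs{w-w_0}\le2Nt,
\end{equation}
because $(\psi')_t(w-v)$ is $O(t^{-1})$ for $\abs{v-w_0}\le4Nt$ and $O(t\abs{v-w_0}^{-2})$ for all other $v$.

Let $x\in I$ and $t=\abs{I}$.
We use \eqref{eq:reproduce} with $w=h(x)$ and the chord slope $\lambda=(h(x)-h(x-t))/t$ to get
\[
(1-P_t)T_Af_t(x)=\int\psi(y)\big[f_t(h(x)-\lambda ty)-f_t(h(x-ty))\big]\dif y.
\]
The two arguments of $f_t$ differ by exactly $D_y(x,t)$.
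Both lie within $2(1+\abs{y})t$ of every point of $h(I)$.
By \eqref{eq:derivative}, the bracket is thus $O((1+\abs{y})\beta_y(I)c_I)$, where
\[
c_I:=\inf_{h(I)}Mf_{\abs{I}}.
\]
Summing over the scales we obtain the pointwise bound
\[
\sum_{t\in2^{\Z}}\abs{(1-P_t)T_Af_t}
\lesssim\int\abs{\psi(y)}(1+\abs{y})\sum_I\beta_y(I)c_I\one_I\dif y.
\]
By Minkowski's inequality and Lemmas~\ref{lem:carleson} and~\ref{lem:beta}, the left-hand side of \eqref{eq:diag} is at most a constant times
\[
\norm{A}_{\Lip}\,\norm[\Big]{\Big(\sum_Ic_I^2\one_I\Big)^{1/2}}_p\int\abs{\psi(y)}(1+\abs{y})^3\dif y.
\]
Finally, $\sum_Ic_I^2\one_I\le\sum_t(Mf_t)^2\circ h$.
Since $h$ is bi-Lipschitz with $h'\ge99/100$, a change of variable followed by \eqref{eq:FS} and \eqref{eq:LP} shows that the middle factor is $\lesssim\norm{f}_p$.
\end{proof}

\begin{remark}
Since $\int e_I=0$, we may subtract from $A'$ its mean over $(2N+1)J$ in the proof of Lemma~\ref{lem:beta}.
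Under the same hypotheses, \eqref{eq:diag} therefore holds with $\norm{A'}_{\mathrm{BMO}}$, defined by mean square oscillation, in place of the factor $\norm{A}_{\Lip}$.
\end{remark}

\section{Single scale averages}
\label{sec:single}

We turn to Theorem~\ref{thm:single}.
From the previous section we need only Lemma~\ref{lem:bessel}.

\subsection{Covering lemma for parallelograms of fixed length}
Given $x\in\R$, a thickness $r>0$, and an affine function $\ell$ of slope $\sigma$, consider the sets
\begin{align*}
R&=\Set{(s,v):\abs{s-x}<2,\ \abs{v-\ell(s)}<3r},\\
E(R)&=\Set{z\in R:\abs{u(z)-\sigma}\le r}.
\end{align*}
Thus $\abs{R}=24r$.
Taking the supremum over all such parallelograms, define
\[
\calM w(\zeta):=\sup_{R\ni\zeta}\frac1{\abs{R}}\int_{E(R)}\abs{w}.
\]
These averages correspond to the mass embedding of \cite{DGTZ}.
We estimate them by making the sets $E(R)$ disjoint.
This kind of selection is familiar from the mass lemma of Lacey and Thiele \cite{LT}, and Zhang \cite[Section 3]{Zhang} has used it for rectangles of fixed eccentricity.

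\begin{lemma}
\label{lem:vitali}
For $1<q\le\infty$ we have $\norm{\calM w}_q\lesssim_q\norm{w}_q$, uniformly in $u$.
\end{lemma}
\begin{proof}
The case $q=\infty$ is clear, so by interpolation it is enough to prove weak type $(1,1)$.
A compact subset $K$ of the open set $\Set{\calM w>\lambda}$ is covered by finitely many $R$ with $\int_{E(R)}\abs{w}>\lambda\abs{R}$.
Go through them in order of decreasing thickness, and keep $R$ if $E(R)$ is disjoint from the corresponding sets of all parallelograms kept so far.

If $\tilde R$ is discarded, then there are a kept $R$ with $r\ge\tilde r$ and a point $(s_0,v_0)\in E(R)\cap E(\tilde R)$.
Hence the slopes of $\ell$ and $\tilde\ell$ differ by at most $2r$, and $\abs{\ell(s_0)-\tilde\ell(s_0)}<6r$.
Every $(s,v)\in\tilde R$ has $\abs{s-s_0}<4$, so $\abs{s-x}<6$ and $\abs{v-\ell(s)}<3r+6r+8r$.
Thus $\tilde R$ lies in the concentric dilate $6R$, and
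\[
\abs{K}\le36\sum_{R\text{ kept}}\abs{R}\le36\lambda^{-1}\norm{w}_1.
\qedhere
\]
\end{proof}

\subsection{Wave packets and a weighted Bessel inequality}
Fix a real even $\eta\in C_c^\infty(-1,1)$ such that $\widehat\eta$ has no zero in $[-2,2]$.
Any sufficiently narrow nonnegative even bump will do.
Put $\theta=\eta'$.

\begin{lemma}
\label{lem:weighted}
Let $\phi\in C_c^\infty(-1,1)$ be real with $\norm{\phi}_{C^2}\le1$, and let $w\ge0$ be bounded and integrable on $\R^2$.
Then for $f\in L^2(\R^2)$ and $t>0$,
\[
\int\abs{A_{u,\phi}(\theta_t*_2f)}^2w\lesssim_\eta\int\abs{f}^2\calM w.
\]
\end{lemma}
\begin{proof}
For $z=(x,y)$ let $\ell_z(s)=y+u(z)(s-x)$ and
\[
e_z(s,v):=\phi(s-x)\theta_t(\ell_z(s)-v),
\]
so that $A_{u,\phi}(\theta_t*_2f)(z)=\innerp{f}{e_z}$.
For $j\ge0$ let $R_j(z)$ be the parallelogram with center $z$, slope $u(z)$, and thickness $2^jt$.
Each of these contains $\supp e_z$.

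Given $z'=(x',y')$, let $\delta=\abs{u(z)-u(z')}$, and let $j\ge0$ be the least integer with $\delta\le2^jt$.
Integrating in $v$ gives
\[
\innerp{e_z}{e_{z'}}
=-\frac1t\int\phi(s-x)\phi(s-x')\,(\eta*\eta)''\Big(\frac{\ell_z(s)-\ell_{z'}(s)}{t}\Big)\dif s.
\]
The argument of $(\eta*\eta)''$ is affine in $s$ with slope $\pm\delta/t$.
Estimating directly if $j=0$, and integrating by parts twice otherwise, we get
\[
\abs{\innerp{e_z}{e_{z'}}}\lesssim4^{-j}t^{-1}\lesssim2^{-j}\abs{R_j(z)}^{-1}.
\]
If the inner product is nonzero, then some $s$ satisfies $\abs{s-x}<1$, $\abs{s-x'}<1$, and $\abs{\ell_z(s)-\ell_{z'}(s)}<2t$.
In that case $\abs{x'-x}<2$ and $\abs{y'-\ell_z(x')}<2t+\delta\le3\cdot2^jt$, so $z'\in E(R_j(z))$.
Consequently
\[
m(z):=\int\abs{\innerp{e_z}{e_{z'}}}w(z')\dif z'
\lesssim\sum_{j\ge0}\frac{2^{-j}}{\abs{R_j(z)}}\int_{E(R_j(z))}w.
\]
Hence $m(z)\le C\calM w(\zeta)$ for all $\zeta\in\supp e_z$, with $C$ depending only on $\eta$.

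For $k\in\Z$ let $Z_k=\Set{2^k<m\le2^{k+1}}$ and $\Omega_k=\Set{C\calM w>2^k}$.
We have just seen that $\supp e_z\subset\Omega_k$ for $z\in Z_k$.
Lemma~\ref{lem:bessel}, applied to $f\one_{\Omega_k}$ and the measure $w(z)\dif z$ on $Z_k$, yields
\[
\int_{Z_k}\abs{\innerp{f}{e_z}}^2w(z)\dif z\le2^{k+1}\int_{\Omega_k}\abs{f}^2.
\]
The set $\Set{m=0}$ contributes nothing, by the same lemma with $B=0$.
It remains to sum over $k$ and use $\sum_k2^{k+1}\one_{\Omega_k}\le4C\calM w$.
\end{proof}

\subsection{The square function bound}
\begin{proof}[Proof of Theorem~\ref{thm:single}]
We may take $\phi$ real.
For fixed $z$ and $t$ the functional $f\mapsto A_{u,\phi}P_tf(z)$ is continuous on $L^p$, so by Fatou's lemma we may also assume that $f$ is a Schwartz function.

Suppose first that $\phi$ is as in Lemma~\ref{lem:weighted}.
Define $\rho$ by $\widehat\rho=\widehat\psi/\widehat\theta\in C_c^\infty(\R\setminus\Set{0})$, so that $\psi_t=\theta_t*\rho_t$.
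Let $q=(p/2)'\in(1,\infty]$.
For bounded integrable $w\ge0$ we have
\[
\int\sum_{t\in2^{\Z}}\abs{A_{u,\phi}P_tf}^2w
\lesssim\int\sum_{t\in2^{\Z}}\abs{\rho_t*_2f}^2\calM w
\lesssim\norm{f}_p^2\norm{w}_q.
\]
The first step is Lemma~\ref{lem:weighted}.
The second uses H\"older's inequality, \eqref{eq:LP} on vertical lines, and Lemma~\ref{lem:vitali}.
By duality this proves the theorem for such $\phi$, with a constant independent of $\phi$ and $u$.

For a general Schwartz function, a smooth dyadic partition of unity gives
\[
\phi=\sum_{L=1,2,4,\dotsc}(\phi^L)_L,
\qquad\phi^L\in C_c^\infty(-1,1),
\qquad\norm{\phi^L}_{C^2}\lesssim_\phi L^{-1}.
\]
Dilating the plane by $L$ changes the direction field and permutes the dyadic scales:
\[
\big(A_{u,(\phi^L)_L}P_tf\big)(Lz)=A_{u(L\,\cdot),\phi^L}P_{t/L}[f(L\,\cdot)](z).
\]
By the case already treated, the term with index $L$ contributes $O(L^{-1}\norm{f}_p)$.
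Summing over $L$ completes the proof.
\end{proof}

\begin{thebibliography}{DGTZ18}

\bibitem[BT13]{BT}
M.~Bateman and C.~Thiele,
\emph{$L^p$ estimates for the Hilbert transforms along a one-variable vector field},
Anal. PDE \textbf{6} (2013), 1577--1600.

\bibitem[CMS85]{CMS}
R.~R. Coifman, Y.~Meyer, and E.~M. Stein,
\emph{Some new function spaces and their applications to harmonic analysis},
J. Funct. Anal. \textbf{62} (1985), 304--335.

\bibitem[DGTZ18]{DGTZ}
F.~Di Plinio, S.~Guo, C.~Thiele, and P.~Zorin-Kranich,
\emph{Square functions for bi-Lipschitz maps and directional operators},
J. Funct. Anal. \textbf{275} (2018), 2015--2058.
Section numbers refer to arXiv:1706.07111.

\bibitem[DT15]{DT}
Y.~Do and C.~Thiele,
\emph{$L^p$ theory for outer measures and two themes of Lennart Carleson united},
Bull. Amer. Math. Soc. \textbf{52} (2015), 249--296.

\bibitem[Dor85]{Dor}
J.~R. Dorronsoro,
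\emph{A characterization of potential spaces},
Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

\bibitem[FS72]{FS}
C.~Fefferman and E.~M. Stein,
\emph{$H^p$ spaces of several variables},
Acta Math. \textbf{129} (1972), 137--193.

\bibitem[FJ90]{FJ}
M.~Frazier and B.~Jawerth,
\emph{A discrete transform and decompositions of distribution spaces},
J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem[Gra14]{Gra}
L.~Grafakos,
\emph{Classical Fourier analysis}, third edition,
Graduate Texts in Mathematics 249, Springer, 2014.

\bibitem[Guo15]{Guo}
S.~Guo,
\emph{Hilbert transform along measurable vector fields constant on Lipschitz curves: $L^2$ boundedness},
Anal. PDE \textbf{8} (2015), 1263--1288.

\bibitem[Jon89]{Jones}
P.~W. Jones,
\emph{Square functions, Cauchy integrals, analytic capacity, and harmonic measure},
in: Harmonic analysis and partial differential equations (El Escorial, 1987),
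Lecture Notes in Math. 1384, Springer, 1989, 24--68.

\bibitem[LL10]{LL}
M.~Lacey and X.~Li,
\emph{On a conjecture of E.~M. Stein on the Hilbert transform on vector fields},
Mem. Amer. Math. Soc. \textbf{205} (2010), no.~965.

\bibitem[LT00]{LT}
M.~Lacey and C.~Thiele,
\emph{A proof of boundedness of the Carleson operator},
Math. Res. Lett. \textbf{7} (2000), 361--370.

\bibitem[Lon26]{Long}
Z.~Long,
\emph{Zygmund's differentiation conjecture and directional Hilbert transforms},
preprint, 2026, arXiv:2612.22769.

\bibitem[Ope26]{OAI}
OpenAI,
\emph{A uniform Hilbert transform estimate for Lipschitz directions},
preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Wil17]{Wil}
M.~Wilson,
\emph{Bounded variation, convexity, and almost-orthogonality},
in: Harmonic analysis, partial differential equations, Banach spaces, and operator theory, vol.~2, Springer, 2017.

\bibitem[Zha26]{Zhang}
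L.~Zhang,
\emph{A unified geometric perspective on Zygmund's maximal function conjecture and related questions for the Stein Hilbert transform},
preprint, 2026, arXiv:2605.04394.

\end{thebibliography}
\end{document}
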